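\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Distance Monoids and Symmetric Plane Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distance monoid is a commutative, associative and monotone operation on the chain $0<1<\cdots<n$ with identity $0$. Reversing the chain gives a discrete triangular norm. The number $\DM(n)$ of these operations was recently shown to satisfy $\log\DM(n)=\Theta(n^2)$. We determine $\DM(n)$ up to a factor $1+o(1)$. In particular, $n^{-2}\log\DM(n)$ converges to an explicit constant $c=0.10707\ldots$. The formula follows from a structure theorem: in all but a fraction $e^{-2cn+O(\log n)}$ of the distance monoids, every sum of three positive elements equals $n$. Our proof records the comparisons between elements and pairwise sums as a stack of white and gray cubes, where associativity becomes a symmetry that a random stack rarely has.
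\end{abstract}

\section{Introduction}

\subsection{Overview}

A \emph{distance monoid of order $n$} is a binary operation $\oplus$ on $\{0,1,\ldots,n\}$ such that
\begin{enumerate}
\item[(D1)] $x\oplus y=y\oplus x$ and $0\oplus x=x$;
\item[(D2)] if $x\le y$ then $x\oplus z\le y\oplus z$; and
\item[(D3)] $(x\oplus y)\oplus z=x\oplus(y\oplus z)$.
\end{enumerate}
These conditions give $x\oplus y\ge\max\{x,y\}$, and hence $n\oplus x=n$. Let $\DM(n)$ denote the number of distance monoids of order $n$. This is also the number of \emph{triangular norms} on a chain with $n+1$ elements. The sequence begins
$$
1,\ 2,\ 6,\ 22,\ 94,\ 451,\ 2386.
$$
It has been studied since the 1990s, and no general formula is known. The best asymptotic result is $\log\DM(n)=\Theta(n^2)$, due to Saki and Faghihi \cite{SF}. We settle the asymptotic enumeration problem by finding the structure of a typical distance monoid.

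Write $[n]=\{1,\ldots,n\}$. A distance monoid is \emph{$3$-nilpotent} when $x\oplus y\oplus z=n$ for all $x,y,z\in[n]$. Let $N(n)$ be the number of $3$-nilpotent distance monoids of order $n$.

Our results involve the function
$$
F(t)=\tfrac14\left[(1+t)^2\log(1+t)+(1-t)^2\log(1-t)-2t^2\log(4t)\right],\qquad 0\le t\le 1 .
$$
It has a unique maximum point $\alpha=0.62986\ldots$, which is the root in $(0,1)$ of
$$
(1+\alpha)^{1+\alpha}=(1-\alpha)^{1-\alpha}(4\alpha)^{2\alpha}.
$$
We set
$$
c=F(\alpha)=0.10707\ldots,\qquad \lambda=-F''(\alpha)=\log\frac{4\alpha}{\sqrt{1-\alpha^2}}=1.1767\ldots .
$$
The following structure theorem is our main result. Its proof occupies Sections \ref{sec:main} and \ref{sec:symmetry}.

\begin{theorem}\label{thm:structure}
For all sufficiently large $n$,
$$
\DM(n-1)\le \DM(n)-N(n)\le n^{21}\,\DM(n-1).
$$
The proportion of distance monoids of order $n$ that are not $3$-nilpotent is $e^{-2cn+O(\log n)}$.
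\end{theorem}

The $3$-nilpotent monoids are counted by symmetric plane partitions \cite{SF}, and we estimate that count in Section \ref{sec:nilpotent}. Define
$$
\theta(u)=2^{u/2}e^{-\lambda u(u+1)/2},\qquad
\vartheta(t)=\sum_{g\in\mathbb Z}\theta(g-t),\qquad
C=\frac{e^{\zeta'(-1)/2}}{\big(32\alpha(1-\alpha^2)\big)^{1/24}}=0.829\ldots,
$$
where $\zeta$ is the Riemann zeta function. The function $\vartheta$ is positive and continuous, with period $1$. Poisson summation shows that it is not constant, although it stays within $10^{-3}$ of $2.369$.

\begin{theorem}\label{thm:count}
As $m\to\infty$, the number of distance monoids of order $m+1$, or equivalently of triangular norms on a chain with $m+2$ elements, satisfies
$$
\DM(m+1)\sim C\,\vartheta(\alpha m)\,m^{-1/24}\,2^{\alpha m/2}\,e^{cm^2}.
$$
\end{theorem}

The least sum of two positive elements is located to within bounded fluctuations.

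\begin{cor}\label{cor:typical}
In a uniformly random distance monoid of order $m+1$, we have
$$
\Pr(1\oplus1=g+1)=\frac{\theta(g-\alpha m)}{\vartheta(\alpha m)}+o(1),
$$
uniformly in $g$.
\end{cor}

This behavior sets in slowly. For $m=14$, the right side in Theorem \ref{thm:count} is about $4.9\cdot10^{10}$, while $\DM(15)=83{,}970{,}089{,}829$, see \cite{SF}.

\subsection{Singletons, Doubletons and Cubes}\label{sec:cubes}

Beveridge, Calaway and Heysse \cite{BCH} count the ways to compare every singleton with every doubleton, subject to de Finetti's axiom. They record the comparisons in a pyramid of white and gray cubes. The pyramid is built one singleton at a time, and a magog triangle appears when its colors are exchanged and it is read along another axis. They also express a symmetry of alternating sign matrices as a motion of such a pyramid. We borrow their white and gray coloring to describe associativity.

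An operation $\oplus$ is determined by the comparisons between each element $v$ and each sum $y\oplus z$. Color the cube $(v,y,z)$ white when $y\oplus z\le v$, and gray otherwise. The operations that satisfy only (D1) and (D2) again correspond to magog triangles, as Conant observed \cite{ConantThesis}; see also \cite{LS}. For $n=3$ there are seven of them. Their sums $1\oplus1$, $2\oplus1$ and $2\oplus2$ are
$$
\begin{array}{cc}1\\2&2\end{array}\quad
\begin{array}{cc}1\\2&3\end{array}\quad
\begin{array}{cc}1\\3&3\end{array}\quad
\begin{array}{cc}2\\2&2\end{array}\quad
\begin{array}{cc}2\\2&3\end{array}\quad
\begin{array}{cc}2\\3&3\end{array}\quad
\begin{array}{cc}3\\3&3\end{array}.
$$
The fifth is not associative, and the last two are $3$-nilpotent. To see (D3) in the cubes, we cut the stack into layers and reassemble it.

\begin{definition}\label{def:table}
For $g\ge0$ and $p\ge1$, a \emph{table} in $\cS_{g,p}$ is a $g\times g$ integer array $T$ such that
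\begin{enumerate}
\item[(T1)] $1\le T(y,z)\le p$;
\item[(T2)] $T(y,z)=T(z,y)$; and
\item[(T3)] the rows and columns of $T$ are weakly increasing.
\end{enumerate}
The \emph{size} of the table is $g+p$. We write $s(g,p)=|\cS_{g,p}|$, and we let
$$S(n)=\sum_{g=0}^{n-1}s(g,n-g)$$
be the number of tables of size $n$.
\end{definition}

\begin{definition}\label{def:restack}
For $0\le v\le p$, \emph{layer} $v$ of $T\in\cS_{g,p}$ is the order ideal $T_v=\{(y,z):T(y,z)\le v\}$ of $[g]^2$. Given a weakly decreasing map $r:[g]\to\{0,\ldots,p\}$, the \emph{restacking} of $T$ by $r$ is the coloring of $[g]^3$ whose set of white cubes is
$$
T^r=\{(x,y,z):(y,z)\in T_{r(x)}\}.
$$
It is \emph{totally symmetric} when $T^r$ is invariant under all permutations of the coordinates. A \emph{corner} is a maximal element of the order ideal $T^r$.
\end{definition}

Apply this to the addition table of $\oplus$ on $[n]$, with $r(x)=|\{u\in[n]:u\oplus x\le w\}|$. The white cubes are those with $x\oplus(y\oplus z)\le w$. Thus (D3) holds precisely when this restacking is totally symmetric for every $w$. We will see that a random table almost never has a totally symmetric restacking with many corners.

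\subsection{Related Work}

\subsubsection{Triangular Norms}

Triangular norms on finite chains serve as conjunctions in many-valued logic. Mayor and Torrens \cite{MT} classified the smooth ones. De Baets and Mesiar \cite{DBM} and Bartu\v{s}ek and Navara \cite{BN} counted all of them on small chains by computer. See \cite{MCMR} for a survey of the enumeration problem.

Level sets have been used to study associativity by Jenei \cite{Jenei}, who describes it through rotation invariance, and by Petr\'{\i}k and Vetterlein \cite{PV}. The reformulation of (D3) above is a version of the same observation. Our contribution is to bound how often the symmetry occurs.

\subsubsection{Distance Monoids}

Conant \cite{ConantThesis,Conant} studied distance monoids as the sets of distances of generalized Urysohn spaces. Their model theory is governed by the \emph{Archimedean complexity}, which is the least $k$ such that $x_0\oplus\cdots\oplus x_k=x_1\oplus\cdots\oplus x_k$ whenever $x_0\le\cdots\le x_k$. Luo and Sheng \cite{LS} counted the distance monoids of complexity $2$. Theorem \ref{thm:structure} and Corollary \ref{cor:typical} show that almost all distance monoids have complexity exactly $3$.

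The closest work to ours is that of Saki and Faghihi \cite{SF}. They proved $\log\DM(n)=\Theta(n^2)$, which refutes Conant's conjectured bound $\DM(n)=O(n^n)$. Their lower bound comes from $3$-nilpotent monoids, which they counted using symmetric plane partitions. The lower bound in Theorem \ref{thm:count} is an asymptotic evaluation of their count. The matching upper bound and the structure theorem are the new results of this paper.

\subsubsection{Typical Finite Structures}

The principle that a typical semigroup should be $3$-nilpotent goes back to Kleitman, Rothschild and Spencer \cite{KRS}. Distance monoids form a vanishing fraction of the semigroups on a given set, so results on typical semigroups do not apply to them. We bound the exceptional classes inductively, in the manner of Kleitman and Rothschild \cite{KR}. Lemma \ref{lem:completion} uses standard monomials from the theory of Gr\"obner bases \cite{CLO}, and its counting step is a weak form of Macaulay's bound \cite{Macaulay}. We prove it directly.

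\section{Symmetric Plane Partitions and $N(n)$}\label{sec:nilpotent}

We start with the count of $3$-nilpotent monoids from \cite{SF}, including the short proof in our notation.

\begin{prop}\label{prop:nilpotent}
Let $n\ge2$, and put $s(g,0)=0$. For $1\le g\le n-1$, there are $s(g,n-g)-s(g,n-g-1)$ three-nilpotent distance monoids of order $n$ with $1\oplus1=g+1$. Moreover, $N(n)=S(n)-S(n-1)$.
\end{prop}

\begin{proof}
In a $3$-nilpotent monoid we have $1\oplus1\ne1$, so $1\oplus1=g+1$ for some $g\in[n-1]$. If $x>g$ and $y\ge1$, then $x\oplus y\ge1\oplus1\oplus1=n$. The remaining sums form a symmetric, weakly increasing $g\times g$ array with entries in $\{g+1,\ldots,n\}$ and first entry $g+1$. Conversely, every such array defines an operation that satisfies (D1) and (D2), in which both bracketings of any three positive elements give $n$. This proves the first claim. Summing over $g$ gives the second.
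\end{proof}

Tables in $\cS_{g,h+1}$ correspond to symmetric plane partitions in a $g\times g\times h$ box. MacMahon's formula for their number, proved by Andrews \cite{Andrews}, is
\begin{equation}\label{eq:spp}
s(g,h+1)=\prod_{1\le i\le j\le g}\frac{h+i+j-1}{i+j-1}.
\end{equation}

\begin{prop}\label{prop:asymptotic}
Let $E(m)=C\,m^{-1/24}2^{\alpha m/2}e^{cm^2}$. As $m\to\infty$,
$$
\sum_{g=0}^m\left|\frac{s(g,m+1-g)}{E(m)}-\theta(g-\alpha m)\right|\longrightarrow0 .
$$
In particular, $S(m+1)\sim\vartheta(\alpha m)E(m)$.
\end{prop}

\begin{proof}
We have
$$
F'(t)=\tfrac12\big[(1+t)\log(1+t)-(1-t)\log(1-t)-2t\log(4t)\big],\qquad
F''(t)=\tfrac12\log\frac{1-t^2}{16t^2}.
$$
So $F'$ starts at $0$, increases until $t=1/\sqrt{17}$, and then decreases to $F'(1)=-\log2$. This confirms that $F$ has a unique maximum point $\alpha$, and that $\lambda>0$.

Let $h=m-g$ and $H(x)=\prod_{i=0}^{x-1}i!$. The square of \eqref{eq:spp} is the product over all $(i,j)\in[g]^2$ times the product over the diagonal. Hence
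\begin{equation}\label{eq:square}
s(g,h+1)^2=\frac{H(g)^2H(h)H(2g+h)}{H(2g)H(g+h)^2}\cdot
\frac{\Gamma(g+\frac{h+1}2)\,\Gamma(\frac12)}{\Gamma(\frac{h+1}2)\,\Gamma(g+\frac12)}.
\end{equation}
We use Stirling's formula $\Gamma(x+\frac12)\sim\sqrt{2\pi}\,x^xe^{-x}$ and Barnes' expansion \cite{Barnes}
$$
\log H(x)=\tfrac12x^2\log x-\tfrac34x^2+\tfrac12x\log(2\pi)-\tfrac1{12}\log x+\zeta'(-1)+o(1).
$$
The arguments of $H$ in the numerator and denominator of \eqref{eq:square} have the same sum and the same sum of squares. With $t=g/m$, we obtain
\begin{equation}\label{eq:logs}
\log s(g,h+1)=m^2F(t)+\frac m2F'(t)+\frac g2\log2-\frac{\log\big(32t(1-t^2)m\big)}{24}+\frac{\zeta'(-1)}2+o(1),
\end{equation}
uniformly for $t$ in compact subsets of $(0,1)$. For all $0\le g\le m$, the second factor in \eqref{eq:square} lies between $1$ and $(m+1)^m$, and so $\log s(g,h+1)=m^2F(t)+O(m\log m)$.

Fix a small neighborhood of $\alpha$ on which $F''\le-\lambda/2$. By the last estimate, the terms with $t$ outside this neighborhood contribute $o(1)$. Inside it, write $g=\alpha m+u$. Equation \eqref{eq:logs} gives
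$$s(g,h+1)/E(m)\le\exp\big(-\lambda u^2/4+O(|u|+1)\big).$$
For bounded $u$, it gives $s(g,h+1)/E(m)=\theta(u)+o(1)$, since $m^2F(t)=cm^2-\lambda u^2/2+o(1)$ and $mF'(t)=-\lambda u+o(1)$. The proposition follows.
\end{proof}

We record two consequences. For some constant $\beta$,
\begin{equation}\label{eq:growth}
\log S(n)=cn^2+\beta n+O(\log n).
\end{equation}
Since $n^2-(n-k)^2\ge\frac32kn$ for $0\le k\le n/2$, it follows that for all large $n$,
\begin{equation}\label{eq:drop}
S(n-k)\le e^{-ckn}S(n)\qquad\text{for all integers } 0\le k\le n/2 .
\end{equation}

\section{Stable Elements, Layers and $\DM(n)$}\label{sec:main}

\subsection{Overview}

We divide the monoids that are not $3$-nilpotent into three classes, and we bound each class in its own subsection. From now on, elements are positive unless we say otherwise.

\begin{definition}
In a distance monoid of order $n$, let
\begin{itemize}
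\item $V=\{x\oplus y:x,y\in[n]\}$ be the set of \emph{sums};
\item $X=[n]\setminus V$ be the set of \emph{irreducible} elements; and
\item $\Phi=\{y\in[n]:1\oplus y=y\}$ be the set of \emph{stable} elements.
\end{itemize}
The \emph{row} of $x$ is the map $y\mapsto x\oplus y$ on $[n]$. The \emph{breadth} $K$ of the monoid is the number of distinct rows of elements of $V$.
\end{definition}

We have $n\in\Phi\subseteq V$, and the row of $n$ is constant. So the monoid is $3$-nilpotent if and only if $K=1$.

The set $X\cup\Phi$ generates the monoid. Indeed, let $v=x\oplus y$ be a sum. If $y=v$, then $v\le1\oplus v\le x\oplus v=v$, so $v$ is stable. Thus every element of $V\setminus\Phi$ is a sum of two smaller elements.

Fix $\varepsilon=10^{-4}$. The next three lemmas hold for all $n\ge n_0$, where $n_0$ is an absolute constant.

\begin{lemma}\label{lem:stable}
Suppose that $B>0$ satisfies $\DM(k)\le B\,S(k)$ for $1\le k<n$. Then at most $3B\,S(n-1)$ distance monoids of order $n$ have $|\Phi|\ge n^{2/3}$.
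\end{lemma}

\begin{lemma}\label{lem:narrow}
At most $(n^{20}+1)S(n-1)$ distance monoids of order $n$ have $2\le K\le\varepsilon n$.
\end{lemma}

\begin{lemma}\label{lem:broad}
At most $S(n-1)$ distance monoids of order $n$ have $K>\varepsilon n$ and $|\Phi|<n^{2/3}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By \eqref{eq:drop}, we may enlarge $n_0$ so that $(n^{20}+2)S(n-1)\le S(n)/2$ and $3S(n-1)\le S(n)/4$ for $n\ge n_0$. Choose $B\ge2$ so that $\DM(k)\le B\,S(k)$ for $k<n_0$. If $n\ge n_0$ and this bound holds for all $k<n$, then the three lemmas give
\begin{equation}\label{eq:exceptional}
\DM(n)-N(n)\le(n^{20}+2+3B)\,S(n-1).
\end{equation}
Since $N(n)\le S(n)$, we get $\DM(n)\le(\frac32+\frac B4)S(n)\le B\,S(n)$. By induction, \eqref{eq:exceptional} holds for every $n\ge n_0$.

Proposition \ref{prop:nilpotent}, together with \eqref{eq:drop} and \eqref{eq:exceptional}, now gives
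\begin{equation}\label{eq:equivalent}
\DM(n)\sim N(n)\sim S(n).
\end{equation}
So \eqref{eq:exceptional} implies the upper bound in the theorem. For the lower bound, adjoin a new least element, acting as the identity, to a distance monoid of order $n-1$. The old identity becomes the element $1$, and $1\oplus1\oplus1=1\ne n$. Distinct monoids remain distinct. Finally, \eqref{eq:growth} and \eqref{eq:equivalent} show that $\DM(n-1)/\DM(n)=e^{-2cn+O(\log n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count} and Corollary \ref{cor:typical}]
The theorem follows from \eqref{eq:equivalent} and Proposition \ref{prop:asymptotic}. By Proposition \ref{prop:nilpotent} and \eqref{eq:exceptional}, the number of monoids of order $m+1$ with $1\oplus1=g+1$ is $s(g,m+1-g)+o(S(m+1))$, uniformly for $0\le g\le m$. Proposition \ref{prop:asymptotic} then gives the corollary.
\end{proof}

We will use some elementary counts. There are at most $4^n$ weakly increasing maps $[n]\to[n]$. Let $b(k)=\sum_{0\le i\le k}\binom ni$. A weakly increasing map is determined by its image and by the points where its values first occur, so at most $b(k)^2$ of these maps take at most $k$ values. An antichain in $[n]^2$ is determined by its two projections, so at most $b(k)^2$ antichains have at most $k$ elements. By our choice of $\varepsilon$,
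\begin{equation}\label{eq:binomial}
b(\varepsilon n)\le(e/\varepsilon)^{\varepsilon n}\le e^{cn/20}.
\end{equation}

\subsection{Recovering a monoid from its generators}

The sums of pairs of generators nearly determine the monoid.

\begin{lemma}\label{lem:completion}
Fix $G\subseteq[n]$ and prescribe $x\oplus y$ for all $x,y\in G$. The number of distance monoids of order $n$ that are generated by $G$ and have these sums is at most $\exp(O(n^{3/2}\log n))$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Treat the elements of $G$ as commuting letters. The \emph{value} of a monomial is the sum of its letters in the monoid. Order the monomials by degree and then lexicographically. This is a well-ordering that is preserved by multiplication.

A monomial is \emph{standard} when it is the least monomial with its value. There are $n+1$ standard monomials, including the empty one. Every divisor of a standard monomial is standard, since otherwise we could replace the divisor by a smaller monomial of the same value. Thus the standard monomial of each $x\in[n]$ is the standard monomial of another element times one letter. So there are at most $(n(n+1))^n$ possibilities for the standard monomials together with their values.

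An \emph{obstruction} is a nonstandard monomial whose proper divisors are all standard. The standard monomials determine the set of obstructions. Suppose that we also know the value of every obstruction. We can then evaluate any monomial by repeatedly replacing an obstruction that divides it with the standard monomial of the same value. The process terminates because each step decreases the monomial. Hence these data determine $\oplus$.

All monomials of degree at most $1$ are standard, and the values in degree $2$ are prescribed. Each other obstruction has at most $n$ possible values. It remains to show that at most $(2n)^{3/2}$ obstructions have degree at least $3$.

For a monomial $\mu$, form a graph on the letters that are less than or equal to every letter of $\mu$. Join $x$ and $y$ when $xy\mu$ is standard, allowing loops. Let $A_\mu$ be its adjacency matrix, with entries $0$ and $1$, and let $e_\mu$ be its number of edges. A standard monomial of degree at least $2$ gives exactly one edge in exactly one of these graphs, namely the edge formed by its two smallest letters. Therefore $\sum_\mu e_\mu\le n$.

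Write an obstruction of degree at least $3$ as $xyz\mu$, where $x\le y\le z$ are its three smallest letters. Then $x,y,z,x$ is a closed walk in the graph of $\mu$. So the number of these obstructions is at most
$$
\sum_\mu\operatorname{tr}A_\mu^3\le\sum_\mu\big(\operatorname{tr}A_\mu^2\big)^{3/2}\le\sum_\mu(2e_\mu)^{3/2}\le(2n)^{3/2},
$$
as required.
\end{proof}

\subsection{Monoids with many stable elements}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Let $f=|\Phi|$ and $d=n-f$. The sequence $1,\ 1\oplus1,\ 1\oplus1\oplus1,\ldots$ is eventually equal to some stable element $q$, and $q\oplus y=y$ for all $y\in\Phi$. If $y$ is stable, then so is $x\oplus y$ for every $x$. Thus $\Phi$ is itself a distance monoid of order $f-1$, with identity $q$.

Put $\bar x=q\oplus x$. Then $x\le\bar x\in\Phi$, and $x\le y\in\Phi$ implies $\bar x\le y$. So $\bar x$ is the least stable element that is at least $x$, and it depends only on the set $\Phi$. Since $q\oplus q=q$, we have
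\begin{equation}\label{eq:bar}
\overline{x\oplus y}=\bar x\oplus\bar y .
\end{equation}
Suppose that we know the set $\Phi$ and the operation on it. By \eqref{eq:bar}, we know $x\oplus y$ whenever $x$ or $y$ is stable. For other $x$ and $y$, we know an interval containing $x\oplus y$ in which only the last element is stable. There are two cases.

First, suppose that $d<n^{2/3}$. For $x,y\notin\Phi$, record the number
$$1+|\{u\in[n]\setminus\Phi:u<x\oplus y\}|.$$
This locates $x\oplus y$ within its interval. The recorded numbers form a table in $\cS_{d,d+1}$, and $s(d,d+1)\le\binom{2d}d^d\le4^{d^2}$. By \eqref{eq:drop}, the number of monoids with this value of $d$ is at most
$$
n^d\,4^{d^2}\,\DM(n-1-d)\le B\,S(n-1)\big(n\,4^de^{-c(n-1)}\big)^d .
$$
For large $n$, the sum over $0\le d<n^{2/3}$ is at most $2B\,S(n-1)$.

Second, suppose that $d\ge n^{2/3}$, so that $fd\ge n^{5/3}/2$. Choose the sets $X$ and $\Phi$ in at most $3^n$ ways. For $x,y\in X$, record
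$$1+|\{u\in V\setminus\Phi:u<x\oplus y\}|.$$
Since $x\oplus y\in V$, this again locates $x\oplus y$ within its interval. The recorded numbers form a table of size $|X|+|V\setminus\Phi|+1=d+1$. We now know the sum of any two elements of the generating set $X\cup\Phi$. By Lemma \ref{lem:completion} and \eqref{eq:growth}, the number of monoids with this value of $d$ is at most
$$
3^n\,\DM(f-1)\,S(d+1)\,e^{O(n^{3/2}\log n)}\le B\exp\big(cn^2-2cfd+O(n^{3/2}\log n)\big).
$$
Since $S(n-1)=\exp(cn^2+O(n))$, the sum over these $d$ is at most $B\,S(n-1)$ for large $n$. In both cases, the threshold for $n$ does not depend on $B$.
\end{proof}

\subsection{Monoids of small breadth}

By (D2), the elements of $[n]$ with a given row form an interval. Let $W_1<W_2<\cdots<W_K$ be those intervals that meet $V$, and let $t_i=\max W_i$. For $i<K$, the rows of $t_i$ and $t_i+1$ differ. Choose $z_i\in[n]$ with $t_i\oplus z_i<(t_i+1)\oplus z_i$, and put $w_i=t_i\oplus z_i$. Then for all $u\in[n]$,
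\begin{equation}\label{eq:separate}
u\le t_i\quad\text{if and only if}\quad u\oplus z_i\le w_i .
\end{equation}
When $K$ is small, this gives short descriptions of $K-1$ layers, which we can then remove from the table.

\begin{proof}[Proof of Lemma \ref{lem:narrow}]
Fix $K$, and let $W=W_1\cup\cdots\cup W_K$. We encode the monoid in four steps.
\begin{itemize}
\item \textbf{Step 1:} Record the intervals $W_i$. There are at most $n^{2K}$ choices.

\item \textbf{Step 2:} Record their $K$ rows. Each is the row of some sum $x\oplus y$. Its value at $z$ is $(y\oplus z)\oplus x$, which is the value at $x$ of one of the same $K$ rows. So each of these rows takes at most $K$ values, and there are at most $b(K)^{2K}$ choices.

\item \textbf{Step 3:} For $i<K$, record the layer $L_i=\{(x,y)\in[n]^2:x\oplus y\le t_i\}$. By \eqref{eq:separate} and associativity, $(x,y)\in L_i$ if and only if $(x\oplus z_i)\oplus y\le w_i$. So the section of $L_i$ at $x$ depends only on the row of the sum $x\oplus z_i$. Thus the order ideal $L_i$ has at most $K$ distinct sections, and hence at most $K$ maximal elements. There are at most $b(K)^{2K}$ choices in total.

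\item \textbf{Step 4:} For $u\in W_i$, let $\rho(u)=|\{u'\in W:u'\le u\}|-(i-1)$. The map $\rho:W\to[\,|W|-K+1\,]$ is weakly increasing, and it is injective on each $W_i$. Record $\rho(x\oplus y)$ for $x,y\in[n]\setminus W$. This is a table of size $n-K+1$.
\end{itemize}
Steps 1 and 2 determine $x\oplus y$ when $x$ or $y$ is in $W$. Otherwise, Step 3 tells us which $W_i$ contains $x\oplus y$, and Step 4 identifies the element. So the number of monoids of breadth $K$ is at most
$$
n^{2K}\,b(K)^{4K}\,S(n-K+1).
$$
For $K=2$, this is at most $n^{20}S(n-1)$. For $3\le K\le\varepsilon n$, we have $K-2\ge K/3$. By \eqref{eq:drop} and \eqref{eq:binomial}, the bound is then at most
$$
S(n-1)\left(n^2e^{cn/5-c(n-1)/3}\right)^K .
$$
For large $n$, the sum over $K\ge3$ is at most $S(n-1)$.
\end{proof}

\subsection{Monoids of large breadth}

We will show that large breadth forces one of two rare events in the table of sums of irreducible elements.

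\begin{definition}
Let $T\in\cS_{g,p}$ have size $n$, and let $v\in[p]$. A \emph{peak} of $v$ is a maximal element of the set of cells $\{(y,z):T(y,z)=v\}$. The value $v$ is \emph{poor} if it has at most $\varepsilon n$ peaks, and \emph{rich} otherwise.
\end{definition}

Every cell strictly above a peak of $v$ in the product order has an entry greater than $v$.

\begin{lemma}\label{lem:poor}
There is $\delta>0$ such that, for large $n$, at most $e^{-\delta n^2}S(n)$ tables of size $n$ have more than $\varepsilon n/3$ poor values.
\end{lemma}

\begin{proof}
Let $k=\lfloor\varepsilon n/3\rfloor$. Given such a table $T\in\cS_{g,p}$, select $k$ poor values other than $p$. Record these values and their peaks. Round each entry up to the nearest unselected value, and relabel to obtain a table in $\cS_{g,p-k}$.

If $v$ is unselected, then the layer $T_v$ can be read from the new table. If $v$ is selected, then $T_v$ is the union of $T_{v-1}$ with the order ideal generated by the peaks of $v$. So we can recover $T$. By \eqref{eq:drop} and \eqref{eq:binomial}, the number of such tables is at most
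$$
2^n\,b(\varepsilon n)^{2k}\,S(n-k)\le2^ne^{-9ckn/10}S(n),
$$
which proves the lemma.
\end{proof}

The second rare event is a symmetry of the cubes. The next lemma is proved in Section \ref{sec:symmetry}.

\begin{lemma}\label{lem:symmetry}
For every $\gamma>0$ there is $\delta>0$ such that, for large $n$, at most $e^{-\delta n^2}S(n)$ tables of size $n$ have a totally symmetric restacking with at least $\gamma n^2$ corners.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:broad}]
Consider a monoid with $K>\varepsilon n$ and $|\Phi|<n^{2/3}$. For $x,y\in X$, let $T(x,y)$ be the rank of $x\oplus y$ in $V$. Identifying $X$ with $[\,|X|\,]$ in increasing order, we obtain a table $T$ of size $|X|+|V|=n$.

Each table arises from at most $e^{o(n^2)}$ of these monoids. Indeed, there are at most $3^n$ choices for $X$ and $\Phi$, and at most $4^{n^{5/3}}$ choices for the rows of the stable elements. Lemma \ref{lem:completion} then applies with $G=X\cup\Phi$. Since $S(n)/S(n-1)=e^{O(n)}$, it suffices to show that $T$ is counted by Lemma \ref{lem:poor}, or by Lemma \ref{lem:symmetry} with $\gamma=\varepsilon^2/2$.

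Suppose that $T$ has at most $\varepsilon n/3$ poor values. Since $K-1>\varepsilon n/3$, there is $i<K$ such that the rank of $v=\max(V\cap W_i)$ is a rich value. Put $z=z_i$ and $w=w_i$. By \eqref{eq:separate}, a sum $u\in V$ satisfies $u\le v$ if and only if $u\oplus z\le w$. Define the weakly decreasing map
$$
r(x)=|\{u\in V:u\oplus x\le w\}|,\qquad x\in X .
$$
Then
$$T^r=\{(x,y,y')\in X^3:x\oplus y\oplus y'\le w\},$$
so this restacking is totally symmetric.

We first show that $r$ takes many values. Let $(x_1,y_1),\ldots,(x_\ell,y_\ell)$ be the peaks of the rank of $v$, where $x_1<\cdots<x_\ell$ and $\ell>\varepsilon n$. For each $j$, we have $x_j\oplus y_j=v$, while $x_k\oplus y_j>v$ for $k>j$. Hence the sum $u=y_j\oplus z\in V$ satisfies
$$
u\oplus x_j\le w,\qquad\text{and}\qquad u\oplus x_k>w\quad\text{for }k>j .
$$
Therefore $r(x_1)>\cdots>r(x_\ell)\ge1$. More than $2\varepsilon n/3$ of these values are rich.

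Let $a$ be a rich value taken by $r$, and let $x$ be the largest element of $X$ with $r(x)=a$. For every peak $(y,y')$ of $a$, the cube $(x,y,y')$ is white. Increasing $x$ decreases $r(x)$, and increasing $y$ or $y'$ increases $T(y,y')$. Either change gives a gray cube, so $(x,y,y')$ is a corner. Different values $a$ give different $x$. Thus $T^r$ has more than $\frac23\varepsilon^2n^2$ corners.
\end{proof}

\section{Totally Symmetric Restackings}\label{sec:symmetry}

In a totally symmetric restacking, the color of a cube can be read from two different entries of the table. When we reveal a random table one entry at a time, the earlier entry makes a prediction about the later one. We show that many of these predictions have a fixed chance of failing.

\begin{proof}[Proof of Lemma \ref{lem:symmetry}]
Fix $g$ and $p$ with $g+p=n$. There are $\binom ng\le2^n$ weakly decreasing maps $r:[g]\to\{0,\ldots,p\}$. Fix one of them, and choose $T$ uniformly from $\cS_{g,p}$. It suffices to bound by $e^{-\Omega(n^2)}$, uniformly in $g$, $p$ and $r$, the probability that $T^r$ is totally symmetric and has at least $\gamma n^2$ corners.

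Any two coordinates of a corner determine the third. In particular, at most $3n$ corners have two equal coordinates. So on this event, and for large $n$, at least $\gamma n^2/8$ corners $(x,y,z)$ satisfy $x<y<z$, and they have distinct cells $(y,z)$. For $\pi\in\{0,1\}$, let $\mathcal E_\pi$ be the event that $T^r$ is totally symmetric and has at least $\gamma n^2/16$ corners with $x<y<z$ and $y+z\equiv\pi\pmod2$. It suffices to bound $\Pr(\mathcal E_\pi)$.

Condition on all entries $T(y,z)$ with $y+z\not\equiv\pi\pmod2$. The remaining entries with $y\le z$ are independent, and $T(y,z)$ is uniform on the integers from
$$
T^-(y,z)=\max\{T(y-1,z),T(y,z-1)\}\quad\text{to}\quad T^+(y,z)=\min\{T(y+1,z),T(y,z+1)\}.
$$
Here an entry with an index $0$ is read as $1$, and an entry with an index $g+1$ is read as $p$. Telescoping along the rows gives
$$
\sum_{y,z\in[g]}\big(T^+(y,z)-T^-(y,z)\big)\le\sum_{y,z\in[g]}\big(T(y,z+1)-T(y,z-1)\big)\le2gp\le n^2/2 .
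$$
Set $L=16/\gamma$. Then at most $\gamma n^2/32$ cells satisfy $T^+(y,z)-T^-(y,z)>L$.

Reveal the remaining entries with $y\le z$ in lexicographic order. When we reach a cell $(y,z)$ with $y<z$, every entry $T(x,y)$ with $x<y$ is already known. Let $x^*$ be the largest $x\in[y-1]$ with $T(x,y)\le r(z)$, if there is one. Call the cell a \emph{test} when
\begin{enumerate}
\item[(a)] $x^*$ exists;
\item[(b)] $r(x^*)<T^+(y,z)$; and
\item[(c)] $T^+(y,z)-T^-(y,z)\le L$.
\end{enumerate}
These conditions are decided before $T(y,z)$ is revealed. The test is \emph{passed} when $T(y,z)\le r(x^*)$. It fails if $T(y,z)=T^+(y,z)$, so given everything revealed earlier, it is passed with probability at most $L/(L+1)$. Consequently, the probability that at least $k$ tests occur and all of them are passed is at most $(L/(L+1))^k$.

Now suppose that $\mathcal E_\pi$ occurs. At any test, the cube $(z,x^*,y)$ is white by the definition of $x^*$. By symmetry, $(x^*,y,z)$ is white, which means that $T(y,z)\le r(x^*)$. So every test is passed.

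It remains to count the tests. Let $(x,y,z)$ be a corner with $x<y<z$ and $y+z\equiv\pi\pmod2$. For $x'<y$, symmetry shows that $T(x',y)\le r(z)$ if and only if $(x',y,z)$ is white, which holds if and only if $x'\le x$. Thus (a) holds with $x^*=x$. The cube $(x,y+1,z)$ is gray, so $r(x)<T(y+1,z)\le p$. We also have $r(x)<T(y,z+1)$, either because $(x,y,z+1)$ is gray or because $z=g$. Thus (b) holds. Condition (c) fails for at most $\gamma n^2/32$ cells, so there are at least $\gamma n^2/16-\gamma n^2/32$ tests. Therefore
$$
\Pr(\mathcal E_\pi)\le\left(\frac L{L+1}\right)^{\gamma n^2/32}.
$$
A union bound over $\pi$ and $r$, followed by summation over $g$, completes the proof.
\end{proof}

\section{Conclusion and Future Work}

Almost every distance monoid is $3$-nilpotent, so a random one is essentially a random symmetric plane partition in a box with sides close to $\alpha n$, $\alpha n$ and $(1-\alpha)n$. This gives an asymptotic formula for the number of distance monoids and of discrete triangular norms. We do not obtain an exact formula, and several other questions remain.

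Theorem \ref{thm:structure} places the ratio $(\DM(n)-N(n))/\DM(n-1)$ between $1$ and $n^{21}$. The polynomial factor in our proof comes only from the monoids of breadth $2$. Does the ratio converge? An enumeration of the monoids of breadth $2$ would be the natural first step.

One could also drop commutativity. The $3$-nilpotent operations then correspond to ordinary plane partitions, which suggests the growth constant $2c$. The triangle count in Lemma \ref{lem:completion} relies on commutativity, so that step would need a different argument.

Finally, placing the identity in the interior of the chain gives the discrete uninorms. Is almost every discrete uninorm a distance monoid or a triangular norm?

\end{document}
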